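# Matching Random Graphs in Sublinear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of finding the hidden vertex correspondence between an Erdős–Rényi graph $G(n,\frac12)$ and a relabelled copy in which each vertex pair has been flipped with probability $\delta$. For $\delta=0$ this is average-case graph isomorphism, which Babai, Erdős and Selkow solved in time $O(n^2)$. That is linear in the size of the input. We ask:

1. *Can the isomorphism be found in time polynomially smaller than the input?*
2. *How much noise can a sublinear time algorithm withstand?*

We find the isomorphism in time $O(n^{1.554})$, or $\widetilde O(n^{5/3})$ without fast matrix multiplication. For noise $\delta\le n^{-\gamma}$, with any fixed $\gamma>0$, we recover the correspondence exactly in time $n^{2-\Omega(1)}$. For noise up to $c/\log\log n$ we recover it in time $n^{2-\Omega(1/\log\log n)}$.

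The algorithms never try to locate a prescribed vertex in both graphs. They sample the two graphs independently and recognise the few vertices that happen to lie in both samples.

## 1 Introduction

Graph isomorphism is easy on almost all inputs. The algorithm of [BES80] sorts the vertices by degree, uses the highest ones as anchors, and identifies every other vertex by its edges to the anchors. Its $O(n^2)$ running time is what it takes to read a dense graph. The noisy version of the problem, *random graph matching*, now has many polynomial time algorithms, and these also process the whole input.

It is not clear that they need to. The answer has only $O(n\log n)$ bits, and property testing shows that far fewer than $n^2$ entries carry enough information to compare two graphs [FM08, OS18]. But those testers take superpolynomial time. To our knowledge, no algorithm with running time $O(n^{2-\epsilon})$ was known for dense random graphs, even without noise. We give such algorithms.

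### 1.1 Our Contribution

**Algorithms:** Each algorithm below recovers the entire correspondence with probability $1-o(1)$.

| Noise | Running time | Queries | Result |
|---|---|---|---|
| $0$ | $O(n^{1.554})$ | $O(n^{1.554})$ | Corollary 1 |
| $0$ | $O(n^{1.626})$ | $\widetilde O(n^{3/2})$ | Corollary 1 |
| $n^{-\gamma}$ | $n^{2-\Omega(1/\log(2/\gamma))}$ | at most the time | Corollary 3 |
| $n^{-\gamma}$ | $n^{O(\log(2/\gamma))}$ | $\widetilde O(n^{3/2})$ | Corollary 3 |
| $c/\log\log n$ | $n^{2-\Omega(1/\log\log n)}$ | at most the time | Corollary 3 |

As in [BES80], only one graph needs to be random. For almost every graph, we obtain a sublinear time tester of isomorphism against an arbitrary second graph (Corollary 2).

**Impossibility Results:** We record two elementary lower bounds. Recovery needs $\Omega(n\log n)$ queries. Computing a canonical form non-adaptively needs $\Omega(n^2)$ queries, whereas we distinguish isomorphic from independent random graphs with $\widetilde O(n^{3/2})$ non-adaptive queries.

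We do not prove that our exponents are optimal, and our algorithms do not handle constant noise.

### 1.2 Open problems

1. If the matrix multiplication exponent is $2$, Theorem 1 gives time $n^{3/2+o(1)}$. Below $n^{3/2}$ queries, two samples of complete rows typically have no vertex in common.

   > *Can a polynomial time algorithm find the isomorphism with $O(n^{3/2-\epsilon})$ queries?*

2. Our noisy algorithm loses a factor $n^{O(\delta)}$ for each of about $\log\log n$ vertices that it must guess.

   > *Is time $o(n^2)$ possible for some constant $\delta>0$?*

## 2 Related work

The closest work on the noiseless problem is [BES80], together with the linear average time canonical labelling of [BK79]. The smoothed analysis of [AKM25] extends this line to perturbed worst-case graphs.

For noisy graphs, [DCKG19] analysed high-degree anchors under polynomially small noise. Degree profiles tolerate noise $O(1/\log^2n)$ [DMWX21], and [MRT21] reached noise $(\log\log n)^{-C}$. Constant noise is handled in polynomial time by [MWXY23, DL23]. Recent work has sought almost quadratic time [CWY26]. We tolerate less noise than the best of these algorithms, but read a vanishing fraction of the input.

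For worst-case dense graphs, isomorphism can be tested with $\widetilde O(n^{5/4})$ queries [FM08], and even with $n\cdot2^{O(\sqrt{\log n})}$ queries [OS18]. These testers enumerate the possible images of a small core set of vertices. Two of our ingredients appear in [FM08]: collisions between independent samples, and the distribution of adjacency patterns relative to a core. Our task is to make the enumeration cheap.

Sublinear time algorithms are known for other average-case problems, including planted clique [MAC20] and colouring [MPRST26]. Our completion routine uses the two-pass device of [MAC20], which first replaces an arbitrary seed set by a uniformly random one. The union bound over seed sets is in the style of [DGP14], and the final lookup is bit sampling [IM98].

## 3 Our techniques

### 3.1 Algorithms

A *seed* is a correctly matched pair of vertices. We show that any $200\ln n$ seeds, however they were found, can be extended to the whole correspondence in time $\widetilde O(n^{1.1})$ (Lemma 1). So the problem is to find seeds.

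#### 3.1.1 An $O(n^{1.554})$ algorithm for isomorphic graphs

Sample about $n/r$ vertices from each graph and read their rows. About $n/r^2$ vertices lie in both samples, which is more than we need. We therefore keep only vertices whose degree lies in a narrow window. A common vertex has the same degree in both graphs, so it survives on both sides or on neither. We choose the window so that about $r$ rows remain on each side, of which polylogarithmically many are common.

Pairing vertices of equal degree leaves about $\sqrt n$ candidates. Codegrees separate the true ones: a pair of candidates that includes a false one has matching codegrees with probability only $O(n^{-1/2})$. All codegrees come from one product of an $r\times n$ and an $n\times r$ matrix per graph. Balancing its cost against the reading time $n^2/r$ gives the bound.

#### 3.1.2 An $n^{2-\Omega(1/t)}$ algorithm for noisy graphs

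Noise makes each statistic less informative, so we need more statistics. A tuple of $t$ rows divides the columns into $2^t$ classes, and we use the class sizes as its fingerprint. There are only $n^t$ tuples. The fingerprint therefore identifies the tuple for constant $t$ when the noise is polynomially small, and for $t=O(\log\log n)$ when the noise is $c/\log\log n$.

We can afford to fingerprint all tuples only if $n^{O(1/t)}$ rows remain. A narrow window no longer helps, since noise moves vertices out of it. Instead we keep vertices of unusually high degree. Such a vertex is also high in the other graph with probability about $n^{-O(\delta)}$, an acceptable loss when $\delta\ll1/t$.

### 3.2 Impossibility results

**Proposition 1.** *An algorithm that recovers a uniformly random correspondence with probability at least $\frac12$ makes at least $\log_2(n!)-1$ queries.*

*Proof.* With its coins fixed, a $Q$-query algorithm has at most $2^Q$ outputs. It succeeds with probability at most $2^Q/n!$. ∎

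**Proposition 2.** *Let $f$ be a non-constant $\pm1$-valued function of graphs that is invariant under isomorphism. A non-adaptive algorithm that computes $f$ on $G(n,\frac12)$ with error probability $\epsilon$ makes $Q\ge(1-4\epsilon/\operatorname{Var}f)\binom n2$ queries.*

*Proof.* Fix coins achieving error at most $\epsilon$. The output $g$ depends only on a set $M$ of $Q$ pairs. By Parseval's identity,
$$4\epsilon\ge\mathbb E(f-g)^2\ge\sum_{S\not\subseteq M}\hat f(S)^2 .$$
The coefficient $\hat f(S)$ is unchanged when $S$ is relabelled. A random relabelling of a nonempty $S$ lies inside $M$ with probability at most $Q/\binom n2$. So the sum is at least $(1-Q/\binom n2)\operatorname{Var}f$. ∎

Splitting the isomorphism classes into two families of nearly equal probability turns a canonical form into an invariant of variance $1-o(1)$. Thus non-adaptive canonical forms cost $\Omega(n^2)$ queries. Remark 1 shows that comparing two graphs is cheaper.

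## 4 Notation and Technical Definitions

The notation $\widetilde O$ hides powers of $\log n$, and *with high probability* (w.h.p.) means with probability $1-o(1)$. Throughout, $n$ is sufficiently large and $\ell=\lceil200\ln n\rceil$. We write $\mathrm{MM}(a,b,c)$ for the time to multiply $a\times b$ and $b\times c$ matrices with entries in $\{0,\pm1\}$.

**Definition (Graph Matching Problem: $\mathsf{GM}(n,\delta)$).** Let $A$ and $Z$ be independent symmetric $n\times n$ matrices with zero diagonal and independent entries above it. The entries of $A$ are uniform signs. Those of $Z$ are $-1$ with probability $\delta$ and $+1$ otherwise. For an arbitrary permutation $\sigma$ of $[n]$, put
$$B_{\sigma(u)\sigma(v)}=A_{uv}Z_{uv}.$$
Given $A$ and $B$, recover $\sigma$.

This is the correlated Erdős–Rényi model with edge density $\frac12$ and correlation $\rho=1-2\delta$. We use the signed degree and codegree
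$$D^A_u=\sum_cA_{uc},\qquad \Gamma^A_{uv}=\sum_cA_{uc}A_{vc},$$
and likewise for $B$. An integer is *admissible* if it has the parity of $n-1$.

Our algorithms sample vertices symmetrically, and the analysis never depends on how ties are broken. We therefore take $\sigma$ to be the identity in all proofs. A seed is then a pair $(u,u)$.

### 4.1 Model of Computation

We use a RAM with $O(\log n)$-bit words. Reading one entry of $A$ or $B$, drawing a random vertex, and tossing a biased coin each take unit time. Degrees are not supplied for free. An algorithm that exceeds its stated time or query bound is stopped and counted as having failed.

## 5 Algorithms

### 5.1 Seed Completion

**Algorithm 1: Seed-Completion.** The input is a list of seeds, of which we retain any $\ell$. Put $h=\lceil4\log_2n\rceil$ and $J=\lceil n^{0.1}\rceil$.

1. Choose $Jh$ distinct vertices of $A$ uniformly at random. Match each to the vertex of $B$ whose adjacency pattern to the seeds is nearest in Hamming distance.
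2. Split these new pairs into $J$ blocks of size $h$. For each block, sort the vertices of both graphs by their adjacency patterns to the block.
3. Match $u$ to $v$ whenever the pattern of $u$ in $A$ equals that of $v$ in $B$ for some block.

**Lemma 1.** *Let $\delta\le0.01$. Seed-Completion runs in time $\widetilde O(n^{1.1})$ and w.h.p. returns $\sigma$. The input seeds may depend arbitrarily on $A$ and $B$.*

*Proof.* The nearest neighbour searches cost $O(Jhn\ell)$ and the sorts cost $\widetilde O(Jn)$. We turn to correctness.

**Step 1: arbitrary seeds identify almost every vertex.** For a set $T$ of $\ell$ vertices, let $d(A_u,B_v)$ be the fraction of $s\in T$ with $A_{su}\ne B_{sv}$. Define $d(A_u,A_v)$ similarly. Among vertices outside $T$, call a pair $u\neq v$ *close* if $d(A_u,A_v)<0.3$, and call $u$ *noisy* if $d(A_u,B_u)>0.1$.

By Hoeffding's inequality, these events have probability at most $e^{-0.08\ell}$ and $e^{-0.016\ell}$. They are independent over disjoint pairs and over distinct vertices, respectively. Since $n\le e^{0.005\ell}$, the probability that some $T$ has $\ell$ disjoint close pairs or $\ell$ noisy vertices is at most
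$$n^{3\ell}e^{-0.08\ell^2}+n^{2\ell}e^{-0.016\ell^2}=o(1).$$

Assume this does not happen, and let $T$ be the actual seed set. Let $X$ consist of $T$, the noisy vertices, and the vertices of a maximal family of disjoint close pairs. Then $|X|\le4\ell$. For distinct $u,v\notin X$,
$$d(A_u,B_u)\le0.1,\qquad d(A_u,B_v)\ge0.3-0.1=0.2 .$$

So a vertex $u\notin X$ can be mismatched only if $d(A_u,B_v)\le0.1$ for some $v\in X$. Each $v$ accounts for at most one such $u$, because two would form a close pair. At most $8\ell$ vertices can therefore be mismatched. The random choice in line 1 avoids all of them except with probability $8\ell Jh/n=o(1)$.

**Step 2: random seeds identify every vertex.** Consider lines 2 and 3 run with the true partners of the chosen vertices. By Step 1, this agrees w.h.p. with the actual run. The blocks are independent of $A$ and $Z$.

For $u\ne v$, the two patterns agree on a given block with probability at most $2^{-(h-2)}\le4n^{-4}$. Hence w.h.p. no false match is made.

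The two patterns of a given $u$ agree on a block with probability at least $0.99^h\ge n^{-0.06}$, independently over blocks. Some vertex is left unmatched with probability at most $n\exp(-n^{0.04})$. ∎

### 5.2 An $O(n^{1.554})$ algorithm for isomorphic graphs

Let $n^{1/4}\le r\le\sqrt n$, and put
$$L=\ln n,\qquad q=L/r,\qquad w=\lceil r^2/\sqrt n\rceil .$$
Divide the $4w$ smallest nonnegative admissible integers into four disjoint *windows* $I_1,\dots,I_4$ of size $w$.

**Algorithm 2: Window-And-Complete.**

1. Sample each vertex of each graph independently with probability $q$. Read the sampled rows, and keep the vertices whose degree lies in a window.
2. Compute all codegrees between kept vertices of $A$, and between kept vertices of $B$.
3. Let $\mathcal C_i$ be the set of *candidates* $(u,u')$, with $u$ kept in $A$, $u'$ kept in $B$, and $D^A_u=D^B_{u'}\in I_i$. Candidates $(u,u')$ and $(v,v')$ from different windows are *compatible* if $\Gamma^A_{uv}=\Gamma^B_{u'v'}$.
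4. List the compatible pairs in $\mathcal C_1\times\mathcal C_2$ and in $\mathcal C_3\times\mathcal C_4$. Test every combination to find all pairwise compatible quadruples.
5. Run Seed-Completion on the candidates that occur in these quadruples.

**Theorem 1.** *Algorithm 2 solves $\mathsf{GM}(n,0)$ w.h.p. It makes $\widetilde O(n^2/r)$ queries and runs in time $\widetilde O\big(n^2/r+\mathrm{MM}(r,n,r)\big)$.*

*Proof.* Here $A=B$. Call a candidate *false* if $u\ne u'$. Both parts of the analysis use the following count.

**Claim.** *Fix $m\le4$ of the windows and $0\le j\le m$, and put $e=\binom m2-\binom{m-j}2$. Consider the pairwise compatible $m$-tuples that have one candidate from each of these windows and exactly $j$ false candidates. Their expected number is $O(L^{2m}n^{(j-e)/2})$.*

Write the tuple as $(u_i,u_i')_{i\le m}$, and fix which positions are false. The windows are disjoint, so the tuple involves a set $W$ of exactly $m+j$ vertices. There are at most $n^{m+j}$ choices of these vertices and $w^m$ choices of the degree values. The required sampling events have probability $q^{2m}$, independently of $A$.

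Fix these choices, and condition on the entries of $A$ inside $W$. The columns $x=(A_{uc})_{u\in W}$, for $c\notin W$, are independent and uniform in $\{\pm1\}^W$. The degree and compatibility conditions prescribe the sums, over these columns, of the following functions:

- $x_u$, for each of the $m+j$ vertices $u\in W$;
- $x_{u_i}x_{u_k}-x_{u_i'}x_{u_k'}$, for each of the $e$ pairs $\{i,k\}$ that contain a false position.

All monomials in this list are distinct and non-constant. These functions and the constant $1$ are therefore linearly independent. By Lemma 3, the conditions hold with probability $O(n^{-(m+j+e)/2})$. The expected count is
$$O\big(n^{m+j}w^mq^{2m}n^{-(m+j+e)/2}\big)=O\big((q^2w\sqrt n)^m\,n^{(j-e)/2}\big).$$
Since $q^2w\sqrt n\le2L^2$, the claim follows.

**Runtime analysis:** The expected numbers of sampled and kept rows are $O(Ln/r)$ and $O(Lr)$. By the claim with $m=1,2$, each $\mathcal C_i$ and each list of compatible pairs has expected size $\widetilde O(\sqrt n)$. By Markov's inequality, w.h.p. none of these sizes exceeds its bound by more than a factor $L$.

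Line 1 then costs $\widetilde O(n^2/r)$, line 2 costs $\widetilde O(\mathrm{MM}(r,n,r))$, and lines 3 and 4 cost $\widetilde O(n)$. Completion costs $\widetilde O(n^{1.1})$, which is less than $n^2/r$.

**Correctness analysis:** For $m=4$ and $j=1,2,3,4$, the difference $j-e$ is $-2,-3,-3,-2$. So a compatible quadruple containing a false candidate exists with probability $O(L^8/n)$.

All window values are $O(\sqrt n)$. By Lemma 2, w.h.p. each window contains the degrees of $\Theta(w\sqrt n)=\Theta(r^2)$ vertices. Each such vertex is sampled on both sides independently with probability $q^2$. Hence w.h.p. each $\mathcal C_i$ contains $\Theta(L^2)$ true candidates.

True candidates are always compatible. Line 5 therefore receives $\Theta(L^2)\ge\ell$ pairs, all correct, and Lemma 1 applies. ∎

**Corollary 1.** *$\mathsf{GM}(n,0)$ can be solved w.h.p. with each of the following bounds:*

1. *time $\widetilde O(n^{5/3})$, using schoolbook multiplication;*
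2. *time $O(n^{1.554})$;*
3. *time $O(n^{1.626})$ and $\widetilde O(n^{3/2})$ queries.*

*Proof.* For the first bound, take $r=n^{1/3}$.

For the others, let $\omega(1,x,1)$ be the exponent of $\mathrm{MM}(N,N^x,N)$. It is convex in $x$ [LR83], and [VXXZ24] gives $\omega(1,2,1)\le3.251$ and $\omega(1,2.5,1)\le3.721$. Hence $\omega(1,2.24,1)\le3.477$. With $r=n^{1/2.24}$, the exponents of reading and multiplying are
$$2-1/2.24<1.5536\qquad\text{and}\qquad 3.477/2.24<1.5523 .$$
With $r=\sqrt n$, they are $3/2$ and $3.251/2<1.626$. ∎

**Corollary 2.** *There is an algorithm running in time $O(n^{1.554}+1/\epsilon)$ with the following guarantee, for all but an $o(1)$ fraction of graphs $G$ and for every graph $H$ on $n$ vertices. If $H\cong G$, it outputs an isomorphism w.h.p. If every bijection from $G$ to $H$ errs on at least $\epsilon n^2$ pairs, it rejects with probability at least $0.99$.*

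*Proof.* The analysis above holds uniformly over $\sigma$. By Markov's inequality, it gives failure probability $o(1)$ for almost every fixed $G$. Run Algorithm 2, and reject unless it returns a bijection that is correct on $\lceil5/\epsilon\rceil$ random pairs. ∎

**Remark 1.** Lines 1–4 are non-adaptive. Suppose $A$ and $B$ are independent. The count for $m=j=4$ still applies, with each column supplying four signs from $A$ and four from $B$. So w.h.p. there is no compatible quadruple. Taking $r=\sqrt n$ distinguishes isomorphic from independent graphs with $\widetilde O(n^{3/2})$ non-adaptive queries.

### 5.3 An $n^{2-\Omega(1/t)}$ algorithm for noisy graphs

Let $\eta_0=2^{-100}$; we make no attempt to optimise constants. The algorithm takes an integer $t\ge2$ and a real number $\eta$. With $K=2^{t-1}$, we require
$$n^{-1/2}\le\eta\le\eta_0,\qquad \delta\le\frac\eta t,\qquad \frac{25\,t\ln n}{\ln(1/\eta)}\le K\le\ln^3n. \tag{1}$$
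In particular, $t=O(\ln\ln n)$. Put
$$q=n^{-1/(3t)},\qquad\theta=\sqrt{2(1-1/t)\,n\ln n},\qquad\tau=\eta^{1/4}\sqrt{nK}.$$

For an ordered tuple $U=(u_1,\dots,u_t)$ of distinct vertices, its *fingerprint* is the vector
$$N^A_U(x)=\big|\{c\notin U:\ A_{u_ic}=x_i\text{ for all }i\}\big|,\qquad x\in\{\pm1\}^t .$$
Define $N^B_U$ similarly.

**Algorithm 3: Fingerprint-And-Complete.**

1. Sample each vertex of each graph independently with probability $q$. Read the sampled rows, and keep the vertices of signed degree at least $\theta$.
2. Compute the fingerprints of all $t$-tuples of kept vertices in each graph.
3. Whenever $\|N^A_U-N^B_{U'}\|_1\le\tau$, *link* the underlying sets of $U$ and $U'$.
4. Fix one link $(S,S')$. For every link $(R,R')$ with $R\setminus S=\{u\}$ and $R'\setminus S'=\{u'\}$, record $(u,u')$.
5. Run Seed-Completion on the recorded pairs.

**Theorem 2.** *Under (1), Algorithm 3 solves $\mathsf{GM}(n,\delta)$ w.h.p. in time $O(n^{2-1/(3t)})$.*

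*Proof.* **Runtime analysis:** W.h.p. at most $2qn$ rows of each graph are sampled. Reading them costs $O(n^{2-1/(3t)})$.

By Hoeffding's inequality, a degree is at least $\theta$ with probability at most $n^{-1+1/t}$. By Markov's inequality, w.h.p. at most $n^{2/(3t)}\ln n$ vertices are kept on each side. Since $(\ln n)^t=n^{o(1)}$, they form $n^{2/3+o(1)}$ tuples. Computing their fingerprints costs $n^{5/3+o(1)}$, and comparing them costs $n^{4/3+o(1)}$. These costs and that of completion are dominated by the reading time.

**Correctness analysis:**

**Step 1: many vertices are kept on both sides.** Put
$$\theta_1=\big(\theta+\sqrt n\,\ln^{1/4}n\big)/\rho ,$$
and let $I$ be the set of admissible integers in $[\theta_1,\theta_1+\sqrt n]$. Since $\rho\ge0.98$, these are at most $2\sqrt{n\ln n}$. Also $\rho^{-2}\le1+5\delta$. The quantity $p$ in Lemma 2 therefore satisfies
$$np\ge n^{1/t-5\delta}\exp\big(-O(\ln^{3/4}n)\big)\ge n^{0.9/t}.$$
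Here we used $5\delta\le0.05/t$ and $t=O(\ln\ln n)$. So w.h.p. at least $(1-o(1))n^{0.9/t}$ vertices have $D_u^A\in I$.

Condition on $A$. For each such $u$, the degree $D^B_u$ has mean $\rho D^A_u\ge\theta+\sqrt n\ln^{1/4}n$ and variance at most $n$. By Chebyshev's inequality, it is below $\theta$ with probability at most $1/\sqrt{\ln n}$. By Markov's inequality, w.h.p. at least half of these vertices have degree at least $\theta$ in both graphs.

Each is sampled on both sides independently with probability $n^{-2/(3t)}$. Thus w.h.p. at least $n^{0.2/t}\ge\ell+t$ vertices are kept on both sides.

The next two steps concern *all* tuples of vertices. They are therefore unaffected by the selection in line 1.

**Step 2: w.h.p. $\|N^A_U-N^B_U\|_1\le\tau$ for every $U$.** For $c\notin U$, let $x_c,x_c'\in\{\pm1\}^t$ be the patterns of $c$ in $A$ and in $B$. Then
$$\|N^A_U-N^B_U\|_1=\max_{s:\{\pm1\}^t\to\{\pm1\}}\ \sum_{c\notin U}\big(s(x_c)-s(x_c')\big).$$

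Fix $s$. The summands are independent and bounded by $2$. They have mean zero, because both patterns are uniform. The patterns differ with probability at most $\delta t\le\eta$, so each summand has variance at most $4\eta$. By Bernstein's inequality, the sum exceeds $\tau$ with probability at most
$$\exp\Big(-\frac{\tau^2}{8\eta n+4\tau/3}\Big)\le\exp\Big(-\min\Big\{\frac{K}{16\sqrt\eta},\frac{3\tau}8\Big\}\Big).$$

Both terms in the minimum are at least $K(2+\ln(1/\eta))$. For the first, this follows from $\eta\le\eta_0$. For the second, $\tau\ge n^{3/8}$ while the target is polylogarithmic. By (1),
$$K(2+\ln(1/\eta))\ge2K+(t+1)\ln n .$$
A union bound over the $2^{2K}$ functions $s$ and at most $n^t$ tuples finishes this step.

**Step 3: w.h.p. $\|N^A_U-N^B_{U'}\|_1>\tau$ whenever the underlying sets differ.** By a Chernoff bound, w.h.p. every $t-1$ rows of $B$ show each of their $K$ sign patterns on at least $n/(2K)+2t$ columns. Call this event $\mathcal E$.

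Fix $U,U'$, and let $W$ be the union of their underlying sets. Some vertex $z$ of $U'$ is not in $U$. For notational convenience, suppose it is the last one. Condition on all entries of $A$ and $B$ except those on the pairs $\{z,c\}$ with $c\notin W$. This determines $N^A_U$ and the other $t-1$ rows of $U'$. The entries $B_{zc}$, for $c\notin W$, remain independent uniform signs.

For $y\in\{\pm1\}^{t-1}$, let $n_y$ be the number of columns outside $W$ on which those other rows show $y$. The $n_y$ are determined by the conditioning. On $\mathcal E$ they are all at least $n/(2K)$, so we need only consider this case. The $K$ differences
$$\Delta_y=N^B_{U'}(y,+1)-N^A_U(y,+1)$$
are independent, and each is a shifted $\mathrm{Bin}(n_y,\frac12)$ variable. Every atom of this binomial is at most $n_y^{-1/2}$, and $\tau\ge K$. Therefore
$$\Pr\big[|\Delta_y|\le2\tau/K\big]\le\frac{5\tau}K\sqrt{\frac{2K}n}\le8\eta^{1/4}.$$

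If the fingerprints are within distance $\tau$, at least $K/2$ of these events occur. This has probability at most
$$2^K(8\eta^{1/4})^{K/2}=(32\eta^{1/4})^{K/2}\le\eta^{K/10}\le n^{-2t-1},$$
using $\eta\le\eta_0$ and (1). There are at most $n^{2t}$ pairs of tuples, so a union bound applies.

**Step 4: the recorded pairs are seeds.** By Steps 2 and 3, the links are exactly the pairs $(S,S)$, where $S$ is a set of $t$ vertices kept on both sides. Line 4 therefore records $(u,u)$ for every such vertex outside the chosen set, and nothing else. By Step 1 there are at least $\ell$ of them. Lemma 1 completes the proof. ∎

**Corollary 3.** *Fix $0<\gamma\le1$. There is an absolute constant $c>0$ such that $\mathsf{GM}(n,\delta)$ can be solved w.h.p.:*

1. *in time $n^{2-\Omega(1/\log(2/\gamma))}$, if $\delta\le n^{-\gamma}$;*
2. *in time $n^{O(\log(2/\gamma))}$ with $\widetilde O(n^{3/2})$ queries, if $\delta\le n^{-\gamma}$;*
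3. *in time $n^{2-\Omega(1/\log\log n)}$, if $\delta\le c/\log\log n$.*

*Proof.* For the first statement, take $\eta=n^{-\gamma/2}$ and the least $t\ge2$ with $2^{t-1}\ge50t/\gamma$. Then (1) holds and $t=O(\log(2/\gamma))$.

For the second, use the same $t$ and $\eta$, but take $q=\ln n/\sqrt n$ and keep every sampled vertex. W.h.p. each sample has $O(\sqrt n\ln n)$ vertices and the samples share $\Theta(\ln^2n)$ vertices. Steps 2–4 are unchanged, and the running time is $n^{t+O(1)}$.

For the third, take $\eta=\eta_0$ and $t=\lceil2\log_2\ln n\rceil$. Then $\frac12\ln^2n\le K\le\ln^2n$, and (1) holds whenever $\delta\le\eta_0/t$. ∎

## 6 Auxiliary Lemmas

The first lemma is a standard fact about the degree sequence.

**Lemma 2.** *Let $I$ be a set of admissible integers of absolute value at most $2\sqrt{n\ln n}$, and put*
$$p=\sum_{j\in I}\sqrt{\frac{2}{\pi n}}\,e^{-j^2/(2n)} .$$
*Each vertex $u$ has $D^A_u\in I$ with probability $(1+o(1))p$. If $np\to\infty$, then w.h.p. there are $(1+o(1))np$ such vertices.*

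*Proof.* Condition on either value of $A_{uv}$. Then $D^A_u$ and $D^A_v$ are independent, and each is that value plus a sum of $n-2$ uniform signs. By the de Moivre–Laplace local estimate, which is uniform in this range, each lies in $I$ with probability $(1+o(1))p$.

The number $X$ of such vertices therefore has $\mathbb EX=(1+o(1))np$ and $\mathbb EX(X-1)=(1+o(1))(np)^2$. Apply Chebyshev's inequality. ∎

The second is the usual bound on the atoms of a lattice random walk.

**Lemma 3.** *Fix $g:\{\pm1\}^s\to\mathbb Z^d$ such that $1,g_1,\dots,g_d$ are linearly independent. For independent uniform $x_1,\dots,x_N\in\{\pm1\}^s$,*
$$\max_z\Pr\Big[\sum_{c=1}^Ng(x_c)=z\Big]=O(N^{-d/2}).$$

*Proof.* The image of $g$ lies in no affine hyperplane. Choose $y_0,\dots,y_d$ so that the vectors $g(y_i)-g(y_0)$, for $1\le i\le d$, are linearly independent.

Divide the indices into $d$ nearly equal blocks. Let $M_i$ be the set of indices in block $i$ with $x_c\in\{y_0,y_i\}$. Except with probability $e^{-\Omega(N)}$, every $M_i$ has size $\Omega(N)$.

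Condition on the sets $M_i$ and on all $x_c$ outside them. The sum is then a fixed vector plus $\sum_iX_i\,(g(y_i)-g(y_0))$, where the $X_i\sim\mathrm{Bin}(|M_i|,\frac12)$ are independent. Its value determines every $X_i$, and each $X_i$ has atoms of size $O(N^{-1/2})$. ∎
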